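\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}_\varepsilon}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\pmi}{{\bf p}_-}
\newcommand{\ppl}{{\bf p}_+}
\newcommand{\ppm}{{\bf p}_\pm}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{The Sharp Interface Limit of a Bi-stable Hamiltonian System}
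\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We determine how phase boundaries move under the Hamiltonian system $\e\J u_t=\e^2\Delta u-\nabla W(u)$, where $W$ is a double-well potential on the plane. As $\e\to0$ they follow a hyperbolic curvature flow whose coefficients are given by the value function of a degenerate isoperimetric problem. The result holds in every space dimension and for solutions in the energy space. It is valid as long as the flow is smooth and its normal velocity stays among the subcritical speeds at which the minimizing traveling wave is unique and non-degenerate. For natural initial data the error is of order $\e$. We also obtain a stable set of traveling waves at every subcritical speed.

\section{Introduction}

When a non-negative potential $W$ vanishes at two points $\pmi$ and $\ppl$, a bound on the energy
\[
\mH(u):=\int_{\R^n}e_\e(u)\,dx,\qquad e_\e(u):=\frac\e2|\nabla u|^2+\frac1\e W(u),
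\]
divides space into two phases separated by a thin layer. For scalar $u$ the motion of this layer is well understood in two settings. Under the gradient flow it moves by mean curvature \cite{I,FLS}, and under the wave equation it sweeps out a timelike minimal surface \cite{J,DJM}. When $u$ takes values in $\R^2$ there is a third natural dynamics, the Hamiltonian system
\begin{equation}\label{pde}
\e\J u_t=\e^2\Delta u-\nabla W(u),\qquad \J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
This is a nonlinear Schr\"odinger equation without gauge invariance. It includes the undamped parametrically driven equation of \cite{BWZ}.

Dadok and Sternberg \cite{DS}, continuing their work with Alama, Bronsard and Contreras \cite{ABCDS}, put forward \eqref{pde} as a model for conservative phase transitions, and studied its planar traveling waves as a step towards the dynamics. Such a wave $U((x_1-\nu t)/\e)$ solves
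\begin{equation}\label{ode}
-U''-\nu\J U'+\nabla W(U)=0,\qquad U(\pm\infty)=\ppm .
\end{equation}
In both papers it is found by solving the isoperimetric problem
\begin{equation}\label{iso}
m_A:=\inf\{E(\gamma):\ \gamma\text{ is a Lipschitz curve from $\pmi$ to $\ppl$},\ \mA(\gamma)=A\},
\end{equation}
where $E(\gamma):=\int\sqrt{W(\gamma)}\,|\gamma'|$ and $\mA(\gamma):=\int_\gamma p_1\,dp_2$. It is shown in \cite{DS} that minimizers exist when $A$ is near the area of an unconstrained geodesic, and that they can fail to exist otherwise.

In this article we treat the dynamics itself, and we find that the function $A\mapsto m_A$ governs the motion of curved interfaces. Write $M(A):=\sqrt2\,m_A$. Each point of the limiting interface $\Gamma_t$ carries a number $A$, the area associated with the curve that $u$ traces in crossing the layer there. With $V$ the normal velocity, $\kappa$ the sum of the principal curvatures and $\partial_t$ the derivative along normal trajectories, the law of motion is
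\begin{equation}\label{law}
V=M'(A),\qquad \partial_tA=-M(A)\,\kappa .
\end{equation}
Thus area is momentum, length is energy, and curvature determines the acceleration. The system is hyperbolic where $M''>0$. For comparison, the choice $M=\sqrt{1+A^2}$ gives timelike minimal surfaces, and a suitable quadratic $M$ gives the flow of LeFloch and Smoczyk \cite{LS}.

Our main result, Theorem \ref{main}, compares an arbitrary solution $u\in\ppl+H^1$ of \eqref{pde} with a smooth solution of \eqref{law}. It states that a natural squared distance $\mD_\e$ between them obeys
\[
\mD_\e(t)\le C\big(\mD_\e(0)+\e^2\big).
\]
Consequently, if the phases, the energy and the momentum of a family of solutions converge initially, then they converge at later times to those dictated by \eqref{law}, cf.\ Theorem \ref{limit}. No symmetry is assumed of $W$ or of the interface. We do require that $V$ take its values among the \emph{regular} speeds, those subcritical speeds at which the minimizing wave is unique and non-degenerate. We verify this for explicit potentials, in one family for most of the subsonic range.

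To our knowledge this is the first rigorous derivation of a law of motion for the curved interfaces of \eqref{pde}. Laws of a similar kind have been obtained formally for dark solitons, where they are elliptic and describe the snake instability \cite{KWCF,Ka}. The closest rigorous results are those on wave equations \cite{J,DJM}. There Lorentz invariance supplies the moving profiles, and the energy controls both $u_t$ and its own flux. None of this is available for \eqref{pde}, nor is there any dissipation with which to absorb errors.

The proof uses a modulated energy. Testing against vector fields built from a smooth limiting flow is an idea we take from Jerrard and Smets \cite{JS} and from Fischer, Laux and Simon \cite{FLS}. On each normal line we use the modulation of translations familiar from the stability theory of solitary waves \cite{We}. The main new ingredient is a corrector, nonlocal along normal lines, that removes the terms linear in the fast oscillations of the layer. The condition for its existence is exactly \eqref{law}.

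Section 2 produces a stable set of waves at every subcritical speed, which addresses questions on the range of speeds and on stability raised in \cite{ABCDS}. Section 3 introduces regular speeds and the limiting flow, and Section 4 gives examples. The main result is proved in Section 5 and applied in Section 6.

\section{The isoperimetric problem at a prescribed speed}

Throughout, $n\ge2$ and $W:\R^2\to[0,\infty)$ is smooth, vanishes exactly at $\ppm$, and satisfies $D^2W(\ppm)>0$. We assume that for some $q\ge2$ with $(n-2)q<2n$,
\begin{equation}\label{growth}
W(p)\ge c|p|^q,\qquad |D^2W(p)|\le C|p|^{q-2}\qquad\text{for large }|p|.
\end{equation}
Rotations and translations of the target preserve the form of \eqref{pde} and shift $A$ by a constant, so we place the wells on the $p_2$-axis. With $\varrho(p):=\min_\pm|p-\ppm|$ we then have
\begin{equation}\label{rho}
|p_1|\le\varrho(p),\qquad \varrho^2+\varrho\,|\nabla W|\le CW .
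\end{equation}
We fix a smooth $\psi:\R^2\to[0,1]$, with compactly supported gradient, that equals $0$ near $\pmi$ and $1$ near $\ppl$.

For a map $v=(v_1,v_2)$ of one variable $y$ let $e(v):=\frac12|v'|^2+W(v)$. On any interval $I$ of length at least one,
\begin{equation}\label{sup}
\sup_I\varrho(v)^2+\int_I\big(\varrho(v)^2+|v'|^2\big)\le C\int_Ie(v).
\end{equation}
Let $g:\R\to\R^2$ be smooth and equal to $\ppm$ for $\pm y\ge1$. On $\mX:=g+H^1(\R;\R^2)$ we set
\[
H(v):=\int_\R e(v),\qquad S_\nu(v):=H(v)-\nu\mA(v).
\]
The \emph{critical speed} is
\[
\nu_*:=\inf\Big\{\frac{\sqrt2\,E(\gamma)}{|\mA(\gamma)|}:\ \gamma\text{ a closed Lipschitz curve},\ \mA(\gamma)\ne0\Big\},
\]
and we call $\nu$ \emph{subcritical} if $|\nu|<\nu_*$. If $2\lambda_1^2$ and $2\lambda_2^2$, with $\lambda_i>0$, are the eigenvalues of $D^2W$ at either well, then
\begin{equation}\label{sonic}
0<\nu_*\le\sqrt2(\lambda_1+\lambda_2).
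\end{equation}
The first inequality follows from \eqref{rho}. The second follows by shrinking to the well the ellipses of \cite[Section 3]{DS}, for which $E=(\lambda_1+\lambda_2)|\mA|$ when $W$ is quadratic. We call the right side of \eqref{sonic} the sonic speed of the well.

For $|\nu|\le\nu_*$ we use the action potential of Ma\~n\'e \cite{Ma} as a calibration. Set
\[
\varphi_\nu(p):=\inf\{\sqrt2E(\gamma)-\nu\mA(\gamma):\ \gamma\text{ Lipschitz from $\pmi$ to }p\},
\]
and let $\sigma(\nu):=\varphi_\nu(\ppl)=\inf_A\,(M(A)-\nu A)$. We will work with the two densities
\[
\ell_\nu(v):=e(v)-\nu v_1v_2'-\sigma(\nu)\,\psi(v)',\qquad
\tilde\ell_\nu(v):=e(v)-\nu v_1v_2'-\varphi_\nu(v)' .
\]
For $v\in\mX$ both integrate to $S_\nu(v)-\sigma(\nu)$. The first is smooth in $(v,v')$, while the second has a sign.

\begin{lemma}\label{cal}
For $|\nu|\le\nu_*$ the function $\varphi_\nu$ is locally Lipschitz, $|\varphi_\nu-\sigma(\nu)\psi|\le CW$, and $0\le\tilde\ell_\nu(v)\le2e(v)$ a.e.\ for every $v\in H^1_{loc}$. If $\theta\in(0,1)$ and $|\nu|\le(1-\theta)\nu_*$, then $G:=\varphi_\nu-(1-\theta)\varphi_{\nu/(1-\theta)}$ satisfies
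\begin{equation}\label{lyap}
\theta\,e(v)\le\tilde\ell_\nu(v)+G(v)',\qquad |G-G(\ppl)\psi|\le CW .
\end{equation}
\end{lemma}

\begin{proof}
The functional $\sqrt2E-\nu\mA$ is non-negative on closed curves, so $\varphi_\nu$ is finite and $\varphi_\nu(\pmi)=0$. The difference $\varphi_\nu(p')-\varphi_\nu(p)$ is at most the value of this functional on the segment from $p$ to $p'$. Using the segment in both directions, we see that $\varphi_\nu$ is locally Lipschitz and that
\[
|\varphi_\nu(v)'+\nu v_1v_2'|\le\sqrt{2W(v)}\,|v'|\le e(v)\quad\text{a.e.}
\]
In the same way $|\nabla\varphi_\nu|\le C\sqrt W$. Hence $\varphi_\nu-\sigma(\nu)\psi$ is $O(\varrho^2)$ near the wells and $O(|p|^{1+q/2})$ at infinity, and so it is $O(W)$. This also gives the bound on $G$. The first inequality in \eqref{lyap} is the statement $(1-\theta)\tilde\ell_{\nu/(1-\theta)}\ge0$.
\end{proof}

\begin{thm}\label{waves}
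If $|\nu|>\nu_*$ then $\inf_\mX S_\nu=-\infty$. If $|\nu|<\nu_*$ then $\inf_\mX S_\nu=\sigma(\nu)$, and the following hold.

(i) If $\nu_k\to\nu$ and $S_{\nu_k}(v_k)-\sigma(\nu_k)\to0$, then a subsequence of translates of the $v_k$ converges in $H^1$ to a minimizer of $S_\nu$.

(ii) Every minimizer $U$ solves \eqref{ode} and approaches the wells exponentially. It is an embedded curve that avoids the wells, and it solves \eqref{iso} for $A=\mA(U)$, with $H(U)=M(A)$.
\end{thm}

\begin{proof}
Given a Lipschitz curve $\gamma$ from $\pmi$ to $\ppl$ and $\tau>0$, parametrize it with speed $\sqrt{2W+\tau}$ and extend it by constants. Letting $\tau\to0$ gives $\inf S_\nu\le\sqrt2E(\gamma)-\nu\mA(\gamma)$. For $|\nu|>\nu_*$ the right side is made arbitrarily negative by running many times around a suitable loop. For $|\nu|<\nu_*$ we get $\inf S_\nu\le\sigma(\nu)$, and equality holds since $\tilde\ell_\nu\ge0$.

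(i) By \eqref{lyap} the energies $H(v_k)$ are bounded, and hence so are the areas. As $\sigma$ is concave it is continuous at $\nu$, so we may assume $\nu_k=\nu$. Then, uniformly in $-\infty\le a<b\le\infty$,
\begin{equation}\label{mono}
\theta\int_a^be(v_k)\le G(v_k(b))-G(v_k(a))+o(1).
\end{equation}
Since $\inf_\mX H>0$ by \eqref{sup}, we have $G(\ppl)>0=G(\pmi)$. Translate so that $G(v_k(0))=\frac12G(\ppl)$. A subsequence converges locally uniformly to a map $v$ of finite energy, which tends to a well at each end. By \eqref{mono} the function $G(v)$ is non-decreasing, so $v(\pm\infty)=\ppm$. Using \eqref{mono} again, $\limsup_k\int_{|y|>R}e(v_k)\to0$ as $R\to\infty$. With \eqref{sup} this shows that $v_k-v\to0$ in $L^2\cap L^\infty$ and weakly in $H^1$. Thus $\mA(v_k)\to\mA(v)$ and $\int W(v_k)\to\int W(v)$. By lower semicontinuity $v$ is a minimizer and $\|v_k'\|_{L^2}\to\|v'\|_{L^2}$.

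(ii) Equation \eqref{ode} is the Euler--Lagrange equation, and it has the first integral $|U'|^2=2W(U)$. By uniqueness for ODE's, $U$ never meets a well. Since $\tilde\ell_\nu(U)=0$, \eqref{lyap} shows that $G(U)$ is strictly increasing, so $U$ is embedded. The linearization of \eqref{ode} at a well has a Hermitian symbol with positive trace and with determinant
\begin{equation}\label{symbol}
(\xi^2-2\lambda_1\lambda_2)^2+\big(2(\lambda_1+\lambda_2)^2-\nu^2\big)\xi^2 ,
\end{equation}
which is positive for real $\xi$ by \eqref{sonic}. The wells are therefore hyperbolic rest points and the approach is exponential. In particular $U$ has finite Euclidean length, so it is admissible in \eqref{iso} after reparametrization. Finally $H(U)=\sqrt2E(U)$, so $U$ attains the infimum that defines $\varphi_\nu(\ppl)$.
\end{proof}

The argument of Cazenave and Lions \cite{CL} now gives stability.

\begin{cor}
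Consider \eqref{pde} on the line, with $\e=1$. For $|\nu|<\nu_*$ the set of minimizers of $S_\nu$ is stable in the $H^1$ distance, uniformly for all times.
\end{cor}

\begin{proof}
The equation for $u-g$ has a nonlinearity that is Lipschitz on bounded subsets of $H^1(\R)$, so it is locally well posed there and propagates $H^2$ regularity. Both $H$ and $\mA$ are conserved, by differentiation for $H^2$ data and then by approximation. By \eqref{sup} the solution stays bounded, so $\|u-g\|_{L^2}$ grows at most exponentially and the solution is global. If data $u_k(0)$ approach the set of minimizers, then $u_k(t_k)$ is a minimizing sequence for any times $t_k$, and Theorem \ref{waves}(i) applies.
\end{proof}

\section{The case of a regular speed}

We write $\la\cdot,\cdot\ra$ for $L^2$ inner products. The second variation of $S_\nu$ at a minimizer $U$ is given by the non-negative self-adjoint operator
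\[
L:=-\partial_y^2-\nu\J\partial_y+D^2W(U),\qquad LU'=0 .
\]

\begin{defn}
A subcritical speed $\nu$ is \emph{regular} if the minimizer $U$ of $S_\nu$ is unique up to translation and $\ker L=\R U'$. The set of regular speeds is denoted by $\mR$.
\end{defn}

At $\nu=0$ the condition on the kernel is the one used in \cite{ABCDS,DS} to ensure that the waves found there have non-zero speed. By \eqref{symbol} the essential spectrum of $L$ lies in $(0,\infty)$. Together with G\aa rding's inequality this gives, at a regular speed,
\begin{equation}\label{gap}
\la Lw,w\ra\ge c\|w\|_{H^1}^2-C\la w,U'\ra^2\qquad\text{for all }w\in H^1 .
\end{equation}
For $\nu\in\mR$ let $U_\nu$ be the minimizer with $\int(U_\nu-g)\cdot(\ppl-\pmi)\,dy=0$, and put $A(\nu):=\mA(U_\nu)$ and $h(\nu):=H(U_\nu)$.

\begin{prop}\label{branch}
The set $\mR$ is open and $U_\nu(y)$ is smooth in $(\nu,y)$. Locally uniformly in $\nu$, \eqref{gap} holds and $U_\nu-g$ decays exponentially along with all of its derivatives. Furthermore,
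\begin{equation}\label{ident}
L\,\partial_\nu U_\nu=\J U_\nu',\quad A'=\la\J U_\nu',\partial_\nu U_\nu\ra>0,\quad \sigma'=-A,\quad h=\sigma+\nu A .
\end{equation}
\end{prop}

\begin{proof}
Let $\nu_0\in\mR$ and $U=U_{\nu_0}$. For $v\in U+H^2$ and $\mu\in\R$ consider the system
\[
-v''-\nu\J v'+\nabla W(v)=\mu U',\qquad \la v-U,U'\ra=0 .
\]
Its linearization in $(v,\mu)$ at $(U,0)$, $\nu=\nu_0$, is invertible from $H^2\times\R$ to $L^2\times\R$. It remains so when both spaces carry the weight $\cosh\beta y$ with $\beta>0$ small. The implicit function theorem gives a smooth branch in the weighted space, which is locally unique in the unweighted one. Multiplying by $v'$ and integrating shows that $\mu=0$ along it.

For $\nu$ near $\nu_0$, Theorem \ref{waves}(i) shows that any minimizer has a translate close to $U$ in $H^1$, and hence in $H^2$ by \eqref{ode}. After a further small translation it satisfies the orthogonality condition, so it lies on the branch. The dimension of the kernel cannot increase under a small perturbation of $L$, so $\nu\in\mR$, and \eqref{gap} persists as well. The normalizing translation is smooth in $\nu$, and higher derivatives in $y$ are controlled through \eqref{ode}. The identities follow by differentiating \eqref{ode}, $\mA(U_\nu)$ and $\sigma=S_\nu(U_\nu)$. Finally $A'=\la L\partial_\nu U_\nu,\partial_\nu U_\nu\ra>0$, since $L\ge0$ and $L\partial_\nu U_\nu\ne0$.
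\end{proof}

Let $\Omega_t\subset\R^n$ be bounded open sets whose boundaries $\Gamma_t$ are parametrized by a smooth family of embeddings $X(t,\cdot)$ of a compact manifold $\Sigma$. Let $N$ be the outer unit normal and $\kappa:=\operatorname{div}_{\Gamma_t}N$. A dot denotes $\partial_t$ at fixed $s\in\Sigma$. We call $(\Gamma_t)_{0\le t\le T}$ a \emph{regular flow} if
\begin{equation}\label{flow}
\dot X=VN,\qquad V(t,s)\in\mR,\qquad A'(V)\,\dot V+h(V)\,\kappa=0 .
\end{equation}
Since $M(A(\nu))=h(\nu)$ and $h'=\nu A'$, we have $M'(A(\nu))=\nu$. So \eqref{flow} is the law \eqref{law}.

\begin{prop}
Every smooth bounded $\Omega_0$ and smooth $V_0:\Gamma_0\to\mR$ are the initial data of a regular flow on some interval $[0,T]$, $T>0$.
\end{prop}

\begin{proof}
Write $\Gamma_t$ as the normal graph of a function $\zeta$ over $\Gamma_0$. Then \eqref{flow} is a scalar quasilinear equation of second order, with coefficients depending on $(s,\zeta,\nabla\zeta,\zeta_t)$. At the data $\zeta=0$, $\zeta_t=V_0$, its principal part is $A'(V_0)\zeta_{tt}-h(V_0)\Delta_{\Gamma_0}\zeta$. It is therefore strictly hyperbolic near these data, and such an equation on a compact manifold has a smooth local solution \cite[Ch.~16]{T}. Following normal trajectories gives $X$.
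\end{proof}

\section{Examples of regular speeds}

\begin{center}{\bf Small speeds}\end{center}

Suppose that $W(p_1,p_2)\ge W(0,p_2)$ for all $p$. Then $0\in\mR$, so $\mR$ contains an interval about $0$. Indeed, replacing $v$ by $(0,v_2)$ strictly lowers $H$ unless $v_1\equiv0$. A minimizer of $S_0$ thus lies on the axis, where the first integral determines it up to translation. On the axis $\partial_1W=0$ and $\partial_1^2W\ge0$, so $L$ is diagonal. Its first entry has no kernel, and its second has a simple kernel by constancy of the Wronskian.

For $n\le3$ this covers $W=|p-\pmi|^2|p-\ppl|^2$. It also covers the potential $\frac14(|p|^2-1)^2+\frac k2p_1^2$ of the parametrically driven Schr\"odinger equation when $k\ge1$.

\begin{center}{\bf Speeds comparable to the sonic speed}\end{center}

\begin{prop}\label{fast}
Let $W=\frac k2p_1^2+W_0(p_2)$ satisfy our hypotheses with $\ppm=(0,\pm1)$. Suppose that $|W_0''|<\mu<k$ on $\R$, and that $xW_0'(x)>0$ for $|x|>1$. Then every speed with $|\nu|\le\sqrt k-\sqrt\mu$ is regular.
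\end{prop}

The sonic speeds here are less than $\sqrt k+\sqrt\mu$, so for large $k$ this is most of the subsonic range.

\begin{proof}
Since $\sqrt{2W}\ge\sqrt k|p_1|$ we have $\nu_*\ge\sqrt k$. In terms of $f:=U_2$, \eqref{ode} reads $U_1=\nu(k-\partial_y^2)^{-1}f'$ and $f=\mathcal K*(\mu f-W_0'(f))$, where
\[
\hat{\mathcal K}(\xi)=\frac{\xi^2+k}{(\xi^2+k)(\xi^2+\mu)-\nu^2\xi^2}=\frac1{\xi^2+b}\Big(1+\frac{k-a}{\xi^2+a}\Big).
\]
The bound on $\nu$ makes $a$ and $b$ real, with $0<a\le\sqrt{k\mu}\le b$. So $\mathcal K>0$ and $\int\mathcal K=1/\mu$. Since $\mu x-W_0'(x)$ is increasing, evaluation at an extremum gives $|f|\le1$.

Suppose that $w=\mathcal K*(cw)$, where $w(\pm\infty)=0$ and $c$ is positive and bounded, and suppose that $\sup_{\{w<0\}}c<\mu$. Evaluation at a negative minimum shows that $w\ge0$, and then either $w>0$ or $w\equiv0$. We use this principle in the sliding method \cite{BN}.

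If $f$ and $\tilde f$ come from two waves, then $w_\tau:=f(\cdot+\tau)-\tilde f$ solves such an equation, and $c$ stays below a constant less than $\mu$ wherever both functions are near the same well. For large $\tau$ this is the case on $\{w_\tau<0\}$, so $w_\tau\ge0$. Let $\tau_0$ be the least number such that $w_\tau\ge0$ for all $\tau\ge\tau_0$. If $w_{\tau_0}>0$, then for $\tau$ slightly below $\tau_0$ the set $\{w_\tau<0\}$ lies far out in the tails, and the principle contradicts the choice of $\tau_0$. Hence $w_{\tau_0}\equiv0$. This proves uniqueness and also $f'\ge0$, so that $f'>0$ by the principle. If $\zeta$ is the second component of an element of $\ker L$, the same argument with $w_\tau:=\tau f'-\zeta$ and $c=\mu-W_0''(f)$ gives $\zeta\in\R f'$. The second component determines the first.
\end{proof}

\begin{center}{\bf Perturbations of an arbitrary potential}\end{center}

\begin{prop}
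For any $W$ and any subcritical $\nu$ there is a non-negative $Q\in C_c^\infty(\R^2\setminus\{\ppm\})$ such that $\nu$ is regular for $W+\tau Q$ for every $\tau>0$.
\end{prop}

\begin{proof}
Let $U$ minimize $S_\nu$. Choose $Q$ to vanish on the curve $U(\R)$, to be positive on the rest of an annulus separating the wells, and to dominate the squared distance to the curve near one of its points. Adding $\tau Q$ does not decrease $\nu_*$, and $U$ remains a minimizer. Any minimizer $\tilde U$ of the new problem also minimizes the old one and has $Q(\tilde U)\equiv0$, so it shares an arc with $U$. The two traverse this arc at the same speed $\sqrt{2W}$, and in the direction in which $G$ increases. Thus $\tilde U$ is a translate of $U$.

An element $w$ of the new kernel satisfies $Lw=0$ and $D^2Q(U)w=0$, so $w=a(y)U'$ on some interval. There the linearized first integral $w'\cdot U'=\nabla W(U)\cdot w$ reads $a'|U'|^2=0$. So $a$ is constant, and $w=aU'$ everywhere by uniqueness for ODE's.
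\end{proof}

\section{Convergence to the hyperbolic flow}

We first explain the idea of the proof. We look for a functional $\mE=\mH-\mP(t,\cdot)$ that measures the distance to a layer along $\Gamma_t$. Because $\mH$ is conserved and the Poisson bracket is antisymmetric, $\mE$ changes along \eqref{pde} at the same rate as it does along the Hamiltonian flow generated by $\mP$. If $\mP$ is essentially a momentum, the latter flow is essentially a transport, and it has none of the fast oscillations of \eqref{pde}. We design $\mP$ so that its flow carries the layer along with $\Gamma_t$ and also changes the profile at the rate $\dot V\partial_\nu U_\nu$. Such a flow nearly preserves the minimizers of $\mE$, so the derivative of $\mE$ should be controlled by $\mE$ itself.

\begin{center}{\bf Slices along the normals}\end{center}

Fix a regular flow on $[0,T]$, and $\theta\in(0,1)$ with $|V|\le(1-\theta)\nu_*$. Three parameters $\delta$, $K$, $\alpha$ will be chosen, in this order, in Lemma \ref{coer}. We always take $\e$ small in terms of them. Constants never depend on $\e$, $t$, $s$ or $u$.

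Let $r$ be the signed distance to $\Gamma_t$, negative in $\Omega_t$. We take $\delta$ so small that $x=X(t,s)+rN(t,s)$ defines smooth coordinates on $\{|r|\le3\delta\}$, in which
\[
dx=j\,dr\,dS,\qquad j=1+\kappa r+O(r^2),\qquad \tfrac12\le j\le2 .
\]
There $\nabla^\top$ denotes the part of the gradient orthogonal to $N$. Let $\eta(r)\in[0,1]$ be the square of a smooth function, with $\eta=1$ for $|r|\le\delta$ and $\eta=0$ for $|r|\ge2\delta$, and let $\eta_0(r):=\eta(2r)$. Let $\hat r$ be a smooth, odd, non-decreasing function of $r$ that equals $r$ for $|r|\le\delta$ and is constant for $r\ge2\delta$. We set $\bar u:=\ppm$ for $\pm r>0$, and $\bar\psi:=\psi(\bar u)$.

We always relate $y$ and $r$ by $r=\e y$, and we put $I:=\{|y|<3\delta/\e\}$ and $I_0:=\{|y|<\delta/\e\}$. At a given $(t,s)$ we abbreviate $U:=U_{V(t,s)}$ and $\ell:=\ell_{V(t,s)}$, and likewise for $\tilde\ell$. A superscript $z$ denotes translation, as in $U^z:=U(\cdot-z)$.

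For $u\in\ppl+H^1(\R^n;\R^2)$ and a.e.\ $s$, the \emph{slice} $v(y):=u(X+\e yN)$ belongs to $H^1(I)$. We associate with it the numbers
\[
H_I:=\int_Ie(v),\quad \fd^2:=\min_{z\in\R}\big\{\e^2z^2+\|v-U^z\|^2_{H^1(I)}\big\},\quad \fm:=\min\{\fd^2,1\}(1+H_I).
\]
Our measure of the distance from $u$ to the layer along $\Gamma_t$ is
\begin{equation}\label{D}
\mD=\mD_\e(t,u):=\int_{\Gamma_t}\fm\,dS+\int_{|r|<3\delta}\e|\nabla^\top u|^2\,dx+\int_{|r|>3\delta}\big(e_\e(u)+|u-\bar u|^2\big)\,dx .
\end{equation}

\begin{center}{\bf The corrector}\end{center}

For each $(t,s)$ define the exponentially decaying function of $y$
\begin{equation}\label{Theta}
\Theta:=\kappa\big(V\,(0,U_1)+\sigma(V)\nabla\psi(U)\big)-\dot V\,\J\partial_\nu U .
\end{equation}
By \eqref{ident} and \eqref{flow},
\begin{equation}\label{solv}
\la\Theta,U'\ra=\kappa\big(VA(V)+\sigma(V)\big)+\dot VA'(V)=0 .
\end{equation}
This is the only place where the last equation in \eqref{flow} is used. It allows $\Theta$ to be the gradient at $U$ of a translation invariant functional.

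\begin{lemma}\label{corr}
There is a smooth function $\Phi(t,s,f)$ on $[0,T]\times\Sigma\times(g+L^2(\R;\R^2))$, bounded along with its first and second derivatives, with the following properties. Here $\nabla\Phi$ is the $L^2$ gradient in $f$.

(i) $\Phi(t,s,U^z)=0$ for all $z$.

(ii) For $f\in\mX$ we have $\|\nabla\Phi\|_{H^1}\le C(1+\|f'\|_{L^2})$, and $|\nabla\Phi|\le C(1+|f|)$ pointwise.

(iii) If $f$ lies within a fixed small $L^2$ distance of the translates of $U$, then the nearest translate $U^z$ is unique, $\la f-U^z,(U^z)'\ra=0$, and
\[
\|\nabla\Phi-\Theta^z\|_{H^1}\le C\|f-U^z\|_{L^2}.
\]
\end{lemma}

\begin{proof}
In this proof all norms are those of $L^2$. We have $\|U^z-U\|\ge c\min\{|z|,1\}$, and the second derivative in $z$ of $\frac12\|f-U^z\|^2$ is $\omega:=\|U'\|^2-\la f-U^z,(U^z)''\ra$. So for some $\alpha_0>0$, every $f$ within distance $\alpha_0$ of the translates has a unique nearest one, at which $\omega\ge c$. By the implicit function theorem and translation invariance, $z$ is a smooth function of $(t,s,f)$ with bounded derivatives, and $\nabla z=-(U^z)'/\omega$.

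Let $\chi$ be smooth, equal to $1$ on $[0,\alpha_0^2/4]$ and to $0$ on $[\alpha_0^2/2,\infty)$. Set
\[
\Phi:=\chi\big(\|f-U^z\|^2\big)\,\la\Theta^z,f-U^z\ra,
\]
extended by zero. In view of \eqref{solv},
\[
\nabla\Phi=\chi\,\Theta^z+\frac\chi\omega\la(\Theta^z)',f-U^z\ra\,(U^z)'+2\chi'\,\la\Theta^z,f-U^z\ra\,(f-U^z).
\]
All of the assertions can be read off from these two formulas.
\end{proof}

From now on $\Phi$ and its derivatives are evaluated at the truncated slice
\[
f:=\eta_0v+(1-\eta_0)\bar u\in\mX,\qquad\text{for which}\quad \|f'\|_{L^2}^2\le C(1+H_I).
\]
Let $B:=\eta\,(VN+r\dot N)$ and $b(\nu):=\int_\R y\,\ell_\nu(U_\nu)\,dy$. Our modulated energy is
\begin{equation}\label{E}
\begin{split}
\mE(t,u):={}&\mH(u)-\int\big(u_1\,B\cdot\nabla u_2+\eta\,\sigma(V)\,N\cdot\nabla(\psi(u))\big)\,dx\\
&+K\int\hat r\,(\bar\psi-\psi(u))\,dx-\e\int_{\Gamma_t}\big(\Phi+\kappa\,b(V)\big)\,dS .
\end{split}
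\end{equation}
Note that $\hat r(\bar\psi-\psi(u))\ge0$ and that $\dot N\perp N$. With $\mV:=\int_{-3\delta}^{3\delta}j\hat r(\bar\psi-\psi(v))\,dr$ we can write
\begin{equation}\label{Eslice}
\begin{split}
\mE={}&\int_{\Gamma_t}\Big\{\int_Ij\big((1-\eta)e(v)+\eta\,\ell(v)\big)dy+K\mV-\e\Phi-\e\kappa b\Big\}dS\\
&+\int_{|r|<3\delta}\Big(\frac\e2|\nabla^\top u|^2-\eta\,r\,u_1\dot N\cdot\nabla^\top u_2\Big)dx\\
&+\int_{|r|>3\delta}\big(e_\e(u)+K\hat r(\bar\psi-\psi(u))\big)dx .
\end{split}
\end{equation}

\begin{center}{\bf Good slices and coercivity}\end{center}

Let $\alpha\le\delta/8$ be small. We call a slice \emph{good} if $\fd<\alpha$, and \emph{bad} otherwise. On a bad slice $\fm$ is comparable to $1+H_I$.

On a good slice let $z_0$ attain the minimum in $\fd$. Then $f-U^{z_0}=\eta_0(v-U^{z_0})$ up to an error that is exponentially small in $1/\e$. So Lemma \ref{corr}(iii) applies, and it gives a number $z$ with $|z-z_0|\le C(\fd+\e)$. We set
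\[
w:=v-U^z,\qquad r_0:=\e z,\qquad \Lambda:=\e+|r_0|+\|w\|_{H^1(I)} .
\]
Then $|r_0|\le\delta/4$ and $\fd\le\Lambda\le C(\fd+\e)$, so $\Lambda^2$ is comparable to $\fm+\e^2$. In particular $w$ is uniformly small. Moreover
\begin{equation}\label{good}
\la\eta_0w,(U^z)'\ra=O(\e^2),\qquad \|f-U^z\|_{L^2}+|\Phi|+\|\nabla\Phi-\Theta^z\|_{H^1}\le C\Lambda .
\end{equation}
The constants in \eqref{good}--\eqref{expand} do not depend on $K$ or $\alpha$.

Call a function of $y$ \emph{localized} if it is bounded by $C\exp(-\beta|y-z|)$ for a fixed $\beta>0$. Both $e(v)$ and $|\psi(v)-1_{\{y>z\}}|$ are bounded by a localized function plus $C_1(|w|^2+|w'|^2)$, where $C_1$ is independent of $\delta$. Since $r=r_0+\e(y-z)$, it follows that
\begin{equation}\label{moment}
\begin{gathered}
\int_Ir^2e(v)\,dy\le C(r_0^2+\e^2)+9C_1\delta^2\|w\|^2_{H^1(I)},\\
\mV=\int_0^{r_0}jr\,dr+O(\e\Lambda).
\end{gathered}
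\end{equation}
If $a(r)$ is smooth and $Q$ is localized, then $\|(a-a(0))Q\|_{L^2}\le C\Lambda$. If in addition $\int_\R Q=0$, then
\begin{equation}\label{weight}
\int a\,Q\,dy=\e a'(0)\int_\R(y-z)Q\,dy+O(r_0^2+\e^2).
\end{equation}
Here and in the next two formulas the unmarked integrals may be taken over $I$ or over $I_0$.

Let $D\ell$ and $D^2\ell$ denote the first and second variations of the density $\ell$. By \eqref{ode},
\[
D\ell(U^z)[\zeta]=(\Pi^z\cdot\zeta)',\qquad\text{where}\quad \Pi:=U'-V(0,U_1)-\sigma(V)\nabla\psi(U).
\]
As $\Pi^z$ is localized, an integration by parts gives
\begin{equation}\label{first}
\int a\,D\ell(U^z)[\zeta]\,dy=O(\e\|\zeta\|_{H^1}).
\end{equation}
Also $\ell(U^z)$ is localized and has integral zero. Taylor's formula, \eqref{weight} and \eqref{first} therefore yield
\begin{equation}\label{expand}
\int a\,\ell(v)\,dy=\e a'(0)b(V)+\frac12\int a\,D^2\ell(U^z)[w,w]\,dy+O(r_0^2+\e\Lambda+\Lambda^3).
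\end{equation}
Finally, \eqref{moment} on good slices and the trivial bounds on bad ones give
\begin{equation}\label{far}
\int\big(\hat r^2e_\e(u)+\hat r(\bar\psi-\psi(u))\big)dx\le C(\mD+\e^2),\qquad \mH(u)\le C(1+\mD).
\end{equation}

\begin{lemma}\label{coer}
For every sufficiently small $\delta$ one can choose $K$ and $\alpha$ so that, for all small $\e$, all $t\in[0,T]$ and all $u\in\ppl+H^1$,
\[
c\,\mD-C\e^2\le\mE\le C(\mD+\e^2).
\]
\end{lemma}

\begin{proof}
By \eqref{rho} there is a constant $C_0$, independent of $\delta$, such that
\[
|\eta\,r\,u_1\dot N\cdot\nabla^\top u_2|\le\frac\e4|\nabla^\top u|^2+C_0\,\eta\,r^2\,\frac{W(u)}\e .
\]
The upper bound now follows from \eqref{Eslice} and \eqref{far}, using \eqref{good} and \eqref{expand} on good slices and $|\ell|\le Ce$ on bad ones.

We turn to the lower bound. Since $|u-\bar u|^2\le C(W(u)+|\psi(u)-\bar\psi|)$, the last integral in \eqref{Eslice} controls the last one in \eqref{D}. So it suffices to show on each slice that $\mF-\e\Phi-\e\kappa b\ge c\,\fm-C\e^2$, where
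\[
\mF:=\int_Ij\big((1-\eta)e(v)+\eta\,\ell(v)-C_0\eta r^2e(v)\big)dy+K\mV .
\]

\emph{Good slices.} Put $\tilde w:=\sqrt{j\eta}\,w$, and let $L^z$ be the translate of $L$. The contribution of $\psi$ to $D^2\ell$ is an exact derivative, and the weight varies on the scale $1/\e$. Hence
\[
\int_Ij\eta\,D^2\ell(U^z)[w,w]\,dy=\la L^z\tilde w,\tilde w\ra+O(\e\Lambda^2).
\]
By \eqref{good} we have $\la\tilde w,(U^z)'\ra=O(\Lambda^2)$. On the support of $1-\eta$ we have $e(v)\ge c(|w|^2+|w'|^2)$ up to an exponentially small error. Combining these facts with \eqref{gap}, \eqref{moment} and \eqref{expand} for $a=j\eta$, we find
\[
\mF-\e\Phi-\e\kappa b\ge(c_1-18C_0C_1\delta^2)\|w\|^2_{H^1(I)}+\Big(\frac K4-C\Big)r_0^2-C(1+K)\e\Lambda-C\Lambda^3,
\]
where $c_1>0$ is independent of $\delta$. Taking $\delta$ small, then $K$ large, and then $\alpha$ and $\e$ small, we bound the right side from below by $c\Lambda^2-C\e^2$.

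\emph{Bad slices.} Let $a(r)\ge0$ be smooth and supported in $|r|\le2\delta$. By Lemma \ref{cal} and integration by parts, $\int a\,\ell(v)\,dy=\int a\,\tilde\ell(v)\,dy+O(\e H_I)$. We also have $\int a\,\psi(v)'\,dy=a(0)+\int a'(\bar\psi-\psi(v))\,dr$, so that \eqref{lyap} gives
\begin{equation}\label{wcal}
\theta\int a\,e(v)\,dy\le\int a\,\tilde\ell(v)\,dy+C\Big(a(0)+\int|a'|\,|\bar\psi-\psi(v)|\,dr+\e H_I\Big).
\end{equation}
First take $a=j\eta r^2$, for which $a(0)=0$ and $|a'|\le C|\hat r|$. If $8C_0\delta^2\le\theta$ and $K$ is large in terms of $\delta$, we obtain
\[
\mF\ge\tfrac12\tilde\mF-C\e H_I,\qquad \tilde\mF:=\int_Ij\big((1-\eta)e(v)+\eta\,\tilde\ell(v)\big)dy+\mV .
\]
Next take $a=j\eta$ in \eqref{wcal}, which gives $H_I\le C(1+\tilde\mF)$. It is now enough to show that $\tilde\mF\ge c>0$ on bad slices. For then $\mF\ge c(1+H_I)$ when $\e$ is small, while $\e\Phi+\e\kappa b=O(\e)$.

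Suppose instead that $\tilde\mF\to0$ along a sequence of bad slices with $\e\to0$ and $V\to\nu\in\mR$. Every term in $\tilde\mF$ is non-negative and $\tilde\ell\le2e$, so $\int_I\tilde\ell(v)\to0$. By \eqref{sup}, on each of the two intervals $2\delta<|r|<3\delta$ the slice is uniformly close to one well. That well is $\bar u$, because $\mV\to0$. Extend $v$ to an element of $\mX$ by linear interpolation over unit intervals and then by constants. Then $S_V(v)-\sigma(V)=\int_\R\tilde\ell(v)\to0$. By Theorem \ref{waves}(i) and the regularity of $\nu$, along a subsequence $\|v-U^z\|_{H^1}\to0$ for suitable $z$, and necessarily $|\e z|\le2\delta+o(1)$. Hence $\mV=\int_0^{\e z}j\hat r\,dr+o(1)$, which forces $\e z\to0$. So $\fd\to0$, a contradiction.
\end{proof}

\begin{center}{\bf The rate of change of the modulated energy}\end{center}

We use the following facts from Kato \cite{K}. Consider a Schr\"odinger equation on $\R^n$ whose nonlinearity is $C^1$ in the real sense, vanishes at zero, and has a derivative that is $O(|p|^{q-2})$ at infinity, with $(n-2)q<2n$. It is locally well posed in $H^1$, with continuous dependence and an existence time depending only on the $H^1$ norm. If the data are in $H^2$, the solution lies in $C_tH^2\cap C^1_tL^2$ on the same interval.

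By \eqref{growth} these facts apply to $u-\ppl$. The energy $\mH$ is conserved, by differentiation for $H^2$ data and then by approximation. By \eqref{rho},
\[
\frac d{dt}\|u-\ppl\|_{L^2}^2\le C_\e\big(\|u-\ppl\|_{L^2}^2+\mH(u)\big),
\]
so solutions of \eqref{pde} with data in $\ppl+H^1$ are global.

\begin{lemma}\label{rate}
If $u$ solves \eqref{pde} with $u(0)\in\ppl+H^2$, then on $[0,T]$
\[
\Big|\frac d{dt}\mE(t,u(t))\Big|\le C\big(\mD_\e(t,u(t))+\e^2\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1. An identity.} Let $\mP:=\mH-\mE$. From \eqref{E}, its gradient in $L^2(\R^n)$ is $\nabla\mP=\J(B\cdot\nabla u-Z)$, where
\begin{gather*}
Z:=Z^{loc}+\eta_0\,j^{-1}\,\J\nabla\Phi,\\
Z^{loc}:=-(\operatorname{div}B)\,(u_1,0)+\big(K\hat r-\operatorname{div}(\eta\,\sigma(V)N)\big)\,\J\nabla\psi(u).
\end{gather*}
Equation \eqref{pde} reads $u_t=\J\nabla\mH$. The regularity of $u$ and the bounds on $\Phi$ justify the chain rule for $\mP(t,u(t))$. Since $\mH$ is conserved,
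\[
\frac d{dt}\mE=\partial_t\mE-\la\nabla\mP,u_t\ra=\partial_t\mE+\la Z-B\cdot\nabla u,\nabla\mH\ra .
\]
But $Z-B\cdot\nabla u$ is pointwise orthogonal to $\nabla\mP$. Therefore
\begin{equation}\label{key}
\frac d{dt}\mE=\big(\partial_t\mE-\la B\cdot\nabla u,\nabla\mE\ra\big)+\la Z,\nabla\mE\ra .
\end{equation}

\emph{Step 2. Bounds on $Z$.} We have $|Z^{loc}|\le C\varrho(u)$, and $|\partial Z^{loc}|\le C(|\partial u|+\varrho(u))$ for the derivative $\partial$ in any unit direction. Regarding $Z$ as a function of $y$, we claim that on every slice
\begin{equation}\label{Zbad}
\|Z\|^2_{H^1(I_0)}+\int_{I_0}|\nabla W(v)|\,|Z|\,dy\le C(1+H_I).
\end{equation}
The first term is controlled by Lemma \ref{corr}(ii). For the second, use $|\nabla W|\le C\sqrt W$ where $\varrho(v)\le1$. Elsewhere use $|Z|\le C\varrho(v)$ and \eqref{rho}.

At $r=0$ we have $\operatorname{div}B=V\kappa$ and $\operatorname{div}(\eta\sigma N)=\sigma\kappa$. The choice \eqref{Theta} was made so that
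\[
-V\kappa\,(U_1,0)-\sigma\kappa\,\J\nabla\psi(U)+\J\Theta=\dot V\partial_\nu U .
\]
The functions $U_1^z$, $\nabla\psi(U^z)$ and $\Theta^z$ are localized, as are their derivatives. So on a good slice \eqref{good} gives
\begin{equation}\label{Zgood}
\|Z-Z_0\|_{H^1(I_0)}\le C\Lambda,\qquad Z_0:=\dot V(\partial_\nu U)^z .
\end{equation}
Since $\nabla\Phi$ is a Lipschitz function of $(s,f)$ with values in $L^2$, we also have $\|\partial_s(\nabla\Phi)\|_{L^2}\le C(1+\|\partial_sv\|_{L^2(I_0)})$ for a.e.\ $s$. Thus $Z\in H^1(\R^n)$. Recalling that $dx=\e j\,dy\,dS$, and using \eqref{far}, \eqref{Zbad} and \eqref{Zgood}, we conclude that
\begin{equation}\label{Ztan}
\int_{|r|<\delta}\Big(\e|\nabla^\top Z|^2+\frac{r^2}\e|Z|^2\Big)dx\le C(\mD+\e^2).
\end{equation}

\emph{Step 3. Reduction to slices.} Call a term \emph{negligible} if it is $O(\mD+\e^2)$. The first term on the right of \eqref{key} is the derivative at $\tau=t$ of $\mE(\tau,u^\tau)$, where $u^\tau$ is $u(t)$ transported by the flow of $B$. The second is the derivative of $\mE(t,\cdot)$ in the direction $Z$. We compute both from \eqref{E} without integrating by parts, splitting the volume integrals at $|r|=\delta$.

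For $|r|\le\delta$ we have $B=\partial_t(X+rN)$. So the flow of $B$ preserves the coordinates $(s,r)$ there, and it leaves $v|_{I_0}$ and $f$ unchanged. It also preserves each of the regions $\pm r>\delta$.

On $|r|>\delta$, pull the integral for $u^\tau$ back to time $t$. The integrand becomes a combination of $\e\partial_iu\cdot\partial_ku$, $W(u)/\e$, $u_1\partial_iu_2$, $\partial_i(\psi(u))$ and $\bar\psi-\psi(u)$, with coefficients whose $\tau$-derivatives are bounded. In the same region $Z=Z^{loc}$, and by \eqref{rho} the variation of the integrand in the direction $Z$ is $O(e_\e(u))$. Both contributions are negligible by \eqref{far}.

On $|r|<\delta$, consider first the tangential terms in \eqref{Eslice} and the term with coefficient $K$. Their contributions to both derivatives are bounded by a multiple of
\[
\int_{|r|<\delta}\Big(\e|\nabla^\top u|^2+\e|\nabla^\top Z|^2+\frac{r^2}\e\big(W(u)+|Z|^2\big)+\e W(u)+r(\bar\psi-\psi(u))\Big)dx,
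\]
which is negligible by \eqref{far} and \eqref{Ztan}. In the remaining terms we use $\partial_t\,dS=V\kappa\,dS$, and we arrive at
\[
\frac d{dt}\mE=\int_{\Gamma_t}(R_1+R_2+R_3-\e R_4-\e R_5)\,dS+O(\mD+\e^2).
\]
Here, with $(\partial_\nu\ell)(v)=-v_1v_2'+A(V)\psi(v)'$,
\begin{align*}
R_1&:=\int_{I_0}(\partial_tj+V\kappa j)\,\ell(v)\,dy, & R_2&:=\dot V\int_{I_0}j\,(\partial_\nu\ell)(v)\,dy,\\
R_3&:=\int_{I_0}j\,D\ell(v)[Z]\,dy, & R_4&:=(\dot\kappa+V\kappa^2)\,b(V)+\kappa\dot V\,b'(V),\\
R_5&:=\partial_t\Phi+V\kappa\,\Phi+\la\nabla\Phi,\eta_0Z\ra .
\end{align*}
On a bad slice each $R_i$ is $O(1+H_I)=O(\fm)$, by \eqref{Zbad}.

\emph{Step 4. Cancellation on good slices.} By \eqref{expand},
\[
R_1=\e(\dot\kappa+V\kappa^2)\,b(V)+O(\Lambda^2).
\]
The function $(\partial_\nu\ell)(U^z)$ is localized and has integral zero, and the first variation of $\partial_\nu\ell$ at $U^z$ has localized coefficients. We apply \eqref{weight} to the former. In the latter we replace $j$ by $1$ and integrate by parts. This gives
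\[
R_2=\e\kappa\dot V\int_\R y\,(\partial_\nu\ell)(U)\,dy-\dot V\int_{I_0}\J(U^z)'\cdot w\,dy+O(\Lambda^2).
\]
By \eqref{Zgood}, up to an error that is $O(\Lambda^2)$ in $L^1(I_0)$,
\[
D\ell(v)[Z]=D\ell(U^z)[Z_0]+D\ell(U^z)[Z-Z_0]+D^2\ell(U^z)[w,Z_0].
\]
We apply \eqref{weight} to the first term and \eqref{first} to the second. In the third we replace $j$ by $1$, integrate by parts, and use the identity $L^zZ_0=\dot V\J(U^z)'$ from \eqref{ident}. The result is
\[
R_3=\e\kappa\dot V\int_\R y\,D\ell(U)[\partial_\nu U]\,dy+\dot V\int_{I_0}\J(U^z)'\cdot w\,dy+O(\Lambda^2).
\]
The terms linear in $w$ cancel in $R_2+R_3$, and the two integrals over $\R$ add up to $b'(V)$. Thus $R_1+R_2+R_3-\e R_4=O(\Lambda^2)$.

Lastly, differentiate Lemma \ref{corr}(i) in $t$ with $z$ fixed. This shows that $\partial_t\Phi+\la\nabla\Phi,Z_0\ra$ vanishes when it is evaluated at $U^z$ in place of $f$. The second derivatives of $\Phi$ are bounded, so \eqref{good} and \eqref{Zgood} give $R_5=O(\Lambda)$, and hence $\e R_5=O(\Lambda^2)$. Since $\Lambda^2\le C(\fm+\e^2)$, the lemma follows.
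\end{proof}

The two lemmas combine to give the main result.

\begin{thm}\label{main}
Let $n\ge2$, let $W$ be as in Section 2, and let $(\Gamma_t)_{0\le t\le T}$ be a regular flow. For every sufficiently small $\delta>0$ there are constants $C$ and $\e_0>0$ such that, for $0<\e<\e_0$, every solution $u\in C([0,T];\ppl+H^1)$ of \eqref{pde} satisfies
\[
\sup_{0\le t\le T}\mD_\e(t,u(t))\le C\big(\mD_\e(0,u(0))+\e^2\big).
\]
\end{thm}

\begin{proof}
By Lemma \ref{coer} there is a constant $C_2$ such that $Y(t):=\mE(t,u(t))+C_2\e^2$ is comparable to $\mD_\e(t,u(t))+\e^2$. For data in $\ppl+H^2$, Lemma \ref{rate} gives $|Y'|\le CY$, and so $Y(t)\le\exp(Ct)\,Y(0)$. For fixed $\e$ and $t$ the functional $\mE$ is continuous on $\ppl+H^1$. By continuous dependence, the last inequality therefore extends to all data in $\ppl+H^1$.
\end{proof}

\section{Application to the concentration of energy and momentum}

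We finish by expressing the result in terms that make no reference to slices.

\begin{thm}\label{limit}
Let $(\Gamma_t)_{0\le t\le T}$ be a regular flow, and let $u^\e$ solve \eqref{pde} with data in $\ppl+H^1$. Suppose that at $t=0$, as $\e\to0$,
\begin{equation}\label{conv}
\|u^\e-\bar u\|_{L^2}\to0,\quad u^\e_1\nabla u^\e_2\,dx\rightharpoonup A(V)N\,dS|_{\Gamma_t},\quad \mH(u^\e)\to\int_{\Gamma_t}h(V)\,dS,
\end{equation}
the second convergence being in the sense of distributions. Then \eqref{conv} holds for every $t\in[0,T]$, and $e_\e(u^\e)\,dx\rightharpoonup h(V)\,dS|_{\Gamma_t}$.

The data $u^\e(0)=\eta\,U_V(r/\e)+(1-\eta)\bar u$ satisfy $\mD_\e(0,u^\e(0))=O(\e^2)$. For these, and for any other data with this property,
\begin{equation}\label{order}
\begin{split}
\|u^\e-\bar u\|_{L^2}^2&+\Big|\int\zeta\,e_\e(u^\e)\,dx-\int_{\Gamma_t}\zeta\,h(V)\,dS\Big|\\
&+\Big|\int\zeta\,u_1^\e\nabla u_2^\e\,dx-\int_{\Gamma_t}\zeta\,A(V)N\,dS\Big|\le C\e
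\end{split}
\end{equation}
for all $t\in[0,T]$ and all $\zeta$ with $\|\zeta\|_{W^{1,\infty}}\le1$.
\end{thm}

\begin{proof}
We first show that the left side of \eqref{order} is at most $C(\e+\mD^{1/2})$ whenever $\mD\le1$. On a good slice each of
\[
\int_{-3\delta}^{3\delta}|v-\bar u|^2dr,\quad \int_Ij\zeta\,e(v)\,dy-\zeta(X)h(V),\quad \int_Ij\zeta\,v_1v_2'\,dy-\zeta(X)A(V)
\]
is $O(\Lambda)$, and on a bad slice each is $O(\fm)$. The tangential energy and the region $|r|>3\delta$ contribute $O(\mD)$. The tangential momentum contributes at most $C(\mH(u^\e)\,\mD)^{1/2}$. The claim follows from \eqref{far} and the Cauchy--Schwarz inequality on $\Gamma_t$.

Now assume \eqref{conv} at $t=0$. Since $|\psi(u)-\bar\psi|\le C|u-\bar u|^2$, we have $\psi(u^\e)-\bar\psi\to0$ in $L^1$. We can therefore pass to the limit in each term of \eqref{E}, and we find
\[
\mE(0,u^\e(0))\to\int_{\Gamma_0}\big(h(V)-VA(V)-\sigma(V)\big)\,dS=0 .
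\]
By Lemma \ref{coer} and Theorem \ref{main}, $\mD_\e\to0$ uniformly on $[0,T]$. This proves the first assertion.

For the explicit data, $\fd$ is exponentially small and the last integral in \eqref{D} vanishes. The tangential gradient is bounded by $C|\partial_\nu U_V(r/\e)|$, so $\mD_\e(0,u^\e(0))=O(\e^2)$. Theorem \ref{main} then gives \eqref{order}.
\end{proof}

As an illustration, take a potential as in Proposition \ref{fast} and release a ball of radius $R_0$ from rest. The flow conserves $\int_{\Gamma_t}h(V)\,dS$, so the ball shrinks according to
\[
h(\dot R)\,R^{n-1}=h(0)\,R_0^{n-1}.
\]
The solutions of \eqref{pde} follow it with error $O(\e)$ at least until $|\dot R|$ reaches $\sqrt k-\sqrt\mu$. Our results make no assertion after the flow becomes singular or its velocity leaves $\mR$. In particular, they leave open the fate of an interface that is driven towards areas at which, as in the examples of \cite{DS}, problem \eqref{iso} has no solution.

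\end{document}
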